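\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}

\begin{document}
\title{Thin subbases of dense additive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $h\ge 2$. We prove that if every large integer $n$ has $\gg n^{h-1}$ representations as a sum of $h$ elements of $A$, then $A$ contains an asymptotic basis of order $h$ with $O(x^{1/h})$ elements up to $x$. Both orders of magnitude are best possible.
\end{abstract}

\maketitle

\section{Introduction}
For a set $A$ of nonnegative integers and $h\ge 2$, let $r_{A,h}(n)$ be the number of ordered solutions of
$$n=a_1+\dots+a_h,\qquad a_i\in A,$$
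and let $A(x)=|A\cap[0,x]|$. We call $A$ a \emph{basis of order $h$} if $r_{A,h}(n)>0$ for all large $n$. Such a set satisfies $A(x)^h\ge x-O(1)$, and it is called \emph{thin} if $A(x)\ll x^{1/h}$. The first thin bases are due to Raikov \cite{Ra} and St\"ohr \cite{St}.

\smallskip
{\bf The digit construction}: {\it Take the integers whose nonzero binary digits all occupy positions in a single residue class modulo $h$.}
\smallskip

The \emph{thin subbasis problem} asks whether a given basis contains a thin basis of the same order. The digit construction is too rigid to be placed inside a prescribed set. Since the work of Erd\H os and Nathanson \cite{EN2} on squares, small subbases have mostly been obtained by keeping each element independently at random. This costs a logarithm, because every large $n$ must be represented and so needs about $\log n$ expected representations.

\smallskip
\noindent{\bf Theorem A.} {\it Let $A$ be the set of squares and $h=4$, or the set of $k$-th powers and $h$ large in terms of $k$. Then $A$ contains a basis $B$ of order $h$ with $B(x)\ll (x\log x)^{1/h}$. The same holds for the primes and $h\ge 3$, if only the integers $n\equiv h\pmod 2$ are to be represented.}
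\smallskip

The statements on squares and primes come from Wirsing's general method \cite{Wi} (see also Spencer \cite{Sp}). The one on higher powers is due to Vu \cite{Vu}, and Wooley \cite{Wo} lowered the number of summands. To our knowledge, whether the logarithm can be removed was open even for bases of positive density, for example for an arbitrary set of lower density greater than $1/2$ and $h=2$.

Here we solve the problem for all bases whose number of representations has the largest possible order. Theorem \ref{main} shows that $r_{A,h}(n)\gg n^{h-1}$ forces a thin subbasis, with no assumption on the structure of $A$. Theorem \ref{sharp} shows that no lower bound of size $o(n^{h-1})$ does. By contrast, the number of representations that forces a \emph{minimal} subbasis of order $2$ is only of order $\log n$ \cite{EN1,LL}. Our theorem does not apply to the primes or to the powers, which have too few representations. The following table lists bounds for subbases $B\subset A$.
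\smallskip
$$\begin{array}{|l|l|l|l|}\hline
A&\text{order}&B(x)\ll&\text{method}\\ \hline
\text{all integers}&h\ge 2&x^{1/h}&\text{digits \cite{Ra,St}}\\ \hline
\text{squares}&h=4&x^{3/8+\epsilon}&\text{random subset \cite{EN2}}\\ \hline\text{squares}&h=4&(x\log x)^{1/4}&\text{random subset \cite{Wi,Sp}}\\ \hline
\text{primes}&h\ge 3&(x\log x)^{1/h}&\text{random subset \cite{Wi}}\\ \hline
k\text{-th powers}&h\ge h_0(k)&(x\log x)^{1/h}&\text{random subset \cite{Vu,Wo}}\\ \hline
r_{A,h}(n)\gg n^{h-1}&h\ge 2&x^{1/h}&\text{nested cubes, Theorem \ref{main}}\\ \hline
\end{array}$$
\smallskip

In our construction, $h-1$ summands run through translates of small fixed patterns contained in $A$, and the remaining summand is chosen last. It fails to exist on an exceptional set, which we repair in successive levels. Each level is four times more expensive per point than the previous one, but the bound for its exceptional set is eight times smaller, so the total cost converges.

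Several ingredients come from earlier work. Lemmas \ref{translates} and \ref{two} use the sampling and pigeonhole argument of Croot and Sisask \cite{CS}. The doubling step in Lemma \ref{cubes} is that of Szemer\'edi's cube lemma \cite{Sz}. The idea of removing a logarithm by recursively repairing an almost covering appears in the work on covering codes \cite{CEK,KSV}.

\section{A construction with nested cubes}
We use Hilbert cubes of a special form, which tile the integers.

\begin{defn}
A \emph{cube} of dimension $d\ge 1$ is a set $C=\{0,g_1\}+\dots+\{0,g_d\}$, where the generators $g_i$ are positive integers with $2g_i\mid g_{i+1}$. Its \emph{period} is $q(C)=2g_d$. The set $\{0\}$ is the cube of dimension $0$, and it has period $1$.
\end{defn}

Such a cube has $2^d$ elements and lies in $[0,q(C))$. Moreover,
\begin{equation}\label{tile}
\Lambda+C=\Z\quad\text{for some union $\Lambda$ of $q(C)/2^d$ classes modulo $q(C)$.}
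\end{equation}
Indeed, if $\Lambda'$ works for the first $d-1$ generators, then $\Lambda'$ is invariant under translation by $g_d$, and we can take $\Lambda=\{x\in\Lambda':\lfloor x/g_d\rfloor\text{ is even}\}$.

\begin{thm}\label{main}
Let $h\ge 2$ and $c>0$, and suppose that $r_{A,h}(n)\ge cn^{h-1}$ for all large $n$. Then $A$ contains a basis $B$ of order $h$ with $B(x)\ll x^{1/h}$.
\end{thm}

Since $r_{A,2}(n)\ge 2A(n)-(n+1)$, this has the following consequence.

\begin{cor}\label{half}
Every set of lower density greater than $1/2$ contains a thin basis of order $2$. In particular, the squarefree numbers contain one.
\end{cor}

We deduce the theorem from a finite statement. We write $kB$ for the $k$-fold sumset of $B$, with $0B=\{0\}$, and intervals are intervals of integers. From now on, implied constants and the meaning of ``$N$ large'' in the proposition and its proof depend only on $h$ and $c$.

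\begin{prop}\label{finite}
Let $h\ge 2$, $0<c\le 1$, and let $N$ be a large integer. Suppose that $A\subset[1,4N]$ satisfies $r_{A,h}(m)\ge cN^{h-1}$ for all $m\in W:=[N,4N]$. Then there is $B\subset A$ with $|B|\ll N^{1/h}$ and $[2N,3N]\subset hB$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $c\le 1$. Put $\eta=c/(h5^h)$. An integer $m\le 4N$ has at most $h(\eta N+1)(4N+1)^{h-2}$ representations with a summand below $\eta N$, and this is at most $cN^{h-1}/2$ for large $N$. So Proposition \ref{finite}, with $c/2$ in place of $c$, applies to $A\cap[\eta N,4N]$.

Apply it with $N=N_k=\lceil(4/3)^k\rceil$ for all large $k$, and let $B$ be the union of the resulting sets. The intervals $[2N_k,3N_k]$ contain all large integers, and
$$B(x)\ll\sum_{k:\ \eta N_k\le x}N_k^{1/h}\ll x^{1/h}.\qedhere$$
\end{proof}

For the rest of this section, $A$ is as in Proposition \ref{finite}. As $r_{A,h}(m)\le|A|^{h-1}$, we have $|A|\ge cN$. Fix a prime $P$ with $4hN<P\le 8hN$, and put
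$$G=\Z/P\Z,\qquad \gamma=c/4^h.$$
We also regard $[1,4N]$ as a subset of $G$. The density of $S\subset G^T$ is $\rho(S)=|S|/P^T$. If $\ba$ is a tuple and $y$ is an integer, $\ba+y$ is obtained by adding $y$ to every coordinate.

\begin{lem}\label{translates}
Let $\Omega\subset[1,4N]^T$ be nonempty and let $q\ge 1$ be an integer. To each $\omega\in\Omega$ we can attach a nonempty set $U(\omega)$ of multiples of $q$, all of absolute value at most $N/(2h)$, with the following properties.
\begin{itemize}
\item[i)] $\omega+y\in\Omega$ for all $y\in U(\omega)$. If $\omega$ is uniform in $\Omega$ and then $y$ is uniform in $U(\omega)$, the tuple $\omega+y$ is uniform in $\Omega$.
\item[ii)] For every $\lambda>0$, the proportion of $\omega\in\Omega$ with $|U(\omega)|<\lambda$ is at most $2q\lambda/(\rho(\Omega)N)$.
\end{itemize}
\end{lem}
\begin{proof}
Split $(0,4N]$ into $8h$ intervals of length $N/(2h)$. Call $\omega,\omega'\in\Omega$ equivalent if their first coordinates lie in the same interval and $\omega'=\omega+y$ in $\Z^T$ for some multiple $y$ of $q$. Let $U(\omega)$ be the set of $y$ for which $\omega+y$ lies in the class of $\omega$. Then i) is clear.

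A class is determined by the interval, the residue of $\omega_1$ modulo $q$, and the differences $\omega_i-\omega_1$. So there are at most $8hqP^{T-1}$ classes, and those of size less than $\lambda$ contain at most $8hq\lambda P^{T-1}$ tuples in total. Dividing by $|\Omega|=\rho(\Omega)P^T$ gives ii).
\end{proof}

The next lemma replaces $h-2$ of the summands by a bounded pattern.

\begin{lem}\label{two}
There are sets $H\subset A$ and $V\subset[-N/(2h),N/(2h)]$, with $|H|\ll 1$, $|V|\gg N$ and $H+V\subset A$, such that $A^*=A+(h-2)H$ satisfies
\begin{equation}\label{star}
|\{a\in A:\ m-a\in A^*\}|\ge\gamma|A|\qquad\text{for all }m\in W.
\end{equation}
\end{lem}
\begin{proof}
If $h=2$, take $H=\emptyset$ and let $V$ be the whole interval. Then $A^*=A$, and \eqref{star} follows from the hypothesis.

Let $h\ge 3$. Write $e(t)=e^{2\pi it}$, $f(\xi)=\sum_{a\in A}e(a\xi)$ and
$$F(m)=\frac{r_{A,2}(m)}{|A|}=\int_0^1\frac{f(\xi)^2}{|A|}\,e(-m\xi)\,d\xi .$$
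Let $k=\lceil 4/\gamma^2\rceil$. Choose a uniform tuple in $A^{k(h-2)}$, split its coordinates into $k$ groups of $h-2$, and let $z_1,\dots,z_k$ be the sums of the groups. For $m\in W$ we have $\E F(m-z_1)=r_{A,h}(m)/|A|^{h-1}\ge 2\gamma$. Also
$$\sup_m\Big|\frac1k\sum_{l=1}^kF(m-z_l)-\E F(m-z_1)\Big|\le\int_0^1\frac{|f(\xi)|^2}{|A|}\Big|\frac1k\sum_{l=1}^ke(z_l\xi)-\E e(z_1\xi)\Big|\,d\xi .$$
By independence and Parseval's identity, the right side has expectation at most $k^{-1/2}\le\gamma/2$. Let $\Omega$ be the set of tuples for which it is at most $\gamma$. Then $\Omega$ contains at least half of $A^{k(h-2)}$, so $\rho(\Omega)\gg1$. For a tuple in $\Omega$ and any $m\in W$, some $l$ has $F(m-z_l)\ge\gamma$.

Lemma \ref{translates}, with $q=1$ and $\lambda=\rho(\Omega)N/4$, gives $\omega\in\Omega$ with $|U(\omega)|\gg N$. Let $H$ be the set of coordinates of $\omega$, and let $V=U(\omega)$. Each $z_l$ lies in $(h-2)H$, so \eqref{star} holds.
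\end{proof}

Fix $H$, $V$ and $A^*$. The \emph{exceptional set} of a tuple $\ba=(a_1,\dots,a_T)\in A^T$ is
$$E(\ba)=\{m\in W:\ m-a_l\notin A^*\text{ for all }l\}.$$
If $\ba$ is uniform in $A^T$, then \eqref{star} gives
\begin{equation}\label{miss}
\Pr\big(m\in E(\ba)\big)\le e^{-\gamma T}\qquad\text{for each }m\in W.
\end{equation}
Fix an integer $K\ll1$ such that $\sum_{j\ge0}8^je^{-\gamma K2^j}\le 1/4$.

The main step is to find many tuples which have small exceptional sets and which stay in $A$ when they are translated by a cube.

\begin{lem}\label{cubes}
For every $J\ge 1$ there are a cube $C_0$ of dimension $2J$ and nonempty sets $S_j\subset A^{K2^j}$, $0\le j<J$, with the following properties. Here $C_j$ is the cube formed with the first $2(J-j)$ generators of $C_0$, so that $C_J=\{0\}$.
\begin{itemize}
\item[i)] $|E(\ba)|\le 8^{-j}|W|$ for all $\ba\in S_j$.
\item[ii)] $a+C_j\subset A$ modulo $P$ for every coordinate $a$ of every $\ba\in S_j$.
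\item[iii)] $q(C_0)\prod_{j<J}\rho(S_j)^{-1}\le\exp(O(4^J))$.
\end{itemize}
\end{lem}
\begin{proof}
We begin with a doubling step. Let $R\subset G^T$ have density $\rho>0$ and let $q\ge1$ be an integer. We claim that some multiple $g$ of $q$ satisfies
\begin{equation}\label{double}
0<g\le\frac{2q}{\rho},\qquad \frac{2}{\rho(R\cap(R-g))}\le\Big(\frac2\rho\Big)^2 .
\end{equation}
Let $t=\lceil2/\rho\rceil$ and $R_i=R-iq$ for $0\le i<t$. The Cauchy--Schwarz inequality gives $\sum_{i,i'}\rho(R_i\cap R_{i'})\ge t^2\rho^2$, and the terms with $i=i'$ contribute $t\rho\le t^2\rho^2/2$. Hence $\rho(R_i\cap R_{i'})\ge\rho^2/2$ for some $i<i'$, and $g=(i'-i)q$ satisfies \eqref{double}.

For $0\le j\le J$, split $\{1,\dots,K2^J\}$ into $2^{J-j}$ consecutive intervals of length $K2^j$, which we call the \emph{blocks of level $j$}. The block of level $J$ is the \emph{root} $o$, and the blocks of level $0$ are the \emph{leaves}. Let $\pi_b$ be the projection to the coordinates in a block $b$. Given $\ba\in A^{K2^J}$, a block $b$ of level $j$ is \emph{bad} if $|E(\pi_b\ba)|>8^{-j}|W|$, and a leaf is \emph{clean} if no bad block contains it.

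By \eqref{miss}, Markov's inequality and the choice of $K$, a given leaf is clean for at least $3/4$ of the tuples. So at least half of the tuples have at least $2^{J-1}$ clean leaves. There are $2^{2^J}$ sets of leaves. Hence there are a set $\mathcal L$ of at least $2^{J-1}$ leaves and a set $S\subset A^{K2^J}$, with $|S|\ge 2^{-2^J-1}|A|^{K2^J}$, such that every leaf in $\mathcal L$ is clean for every tuple in $S$. In particular,
$$D_o:=\log(2/\rho(S))\ll 2^J.$$

Starting from the root, we attach to each block $b$ a cube $C_b$, a set $S_b\subset G^b$ and a number $D_b$ such that
\begin{equation}\label{inv}
S_b+u\subset\pi_b(S)\quad\text{for all }u\in C_b,\qquad 2/\rho(S_b)\le e^{D_b}.
\end{equation}
For the root take $C_o=\{0\}$ and $S_o=S$. Let $b'$ be one of the two halves of $b$, and put
$$R=\pi_{b'}(S_b),\qquad D_{b'}=4\log(2/\rho(R)).$$
Apply \eqref{double} to $R$ and $q(C_b)$ to get $g$ and $R'=R\cap(R-g)$. Apply it again to $R'$ and $2g$ to get $g'$. Define
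$$S_{b'}=R'\cap(R'-g'),\qquad C_{b'}=C_b+\{0,g\}+\{0,g'\}.$$
Then $C_{b'}$ is a cube and \eqref{inv} holds for $b'$. Since $e^{D_{b'}}\ge16$, we also have
\begin{equation}\label{period}
q(C_{b'})=2g'\le4e^{3D_{b'}/4}q(C_b)\le e^{2D_{b'}}q(C_b).
\end{equation}

If $b',b''$ are the two halves of $b$, then $\rho(S_b)\le\rho(\pi_{b'}S_b)\,\rho(\pi_{b''}S_b)$, and therefore $D_{b'}+D_{b''}\le4(D_b+\log2)$. In terms of $\Delta_b=D_b+2\log2$, this reads $\Delta_{b'}+\Delta_{b''}\le4\Delta_b$. So the average of $\Delta_b$ over the blocks of level $j$ is at most $2^{J-j}\Delta_o$.

For a leaf, let $b_j$ be the block of level $j$ that contains it. The average of $\sum_j\Delta_{b_j}$ over all leaves is at most $2^{J+1}\Delta_o$. As $\mathcal L$ contains at least half of the leaves, some leaf in $\mathcal L$ has
$$\sum_{j=0}^JD_{b_j}\le2^{J+2}\Delta_o\ll4^J.$$
For this leaf, put $S_j=S_{b_j}$ and $C_j=C_{b_j}$. Property i) holds because $S_j\subset\pi_{b_j}(S)$ and the leaf is clean. Property ii) follows from \eqref{inv}, and iii) follows from \eqref{inv} and \eqref{period}.
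\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We will construct a random set $B\subset A$ such that, for some $\delta=\delta(h,c)>0$,
\begin{equation}\label{goal}
\E|B|\ll N^{1/h},\qquad \Pr(n\notin hB)\le N^{-\delta}\quad\text{for each }n\in[2N,3N].
\end{equation}
This is enough. The union of $\lceil2/\delta\rceil$ independent copies of $B$ fails to represent some $n\in[2N,3N]$ with probability at most $(N+1)N^{-2}<1/2$, and its size is at most twice its mean with probability at least $1/2$.

\smallskip
\emph{The pattern.} Put $\epsilon=1/(4h)$. Let $\kappa=\kappa(h,c)>0$ be small, and let $L=4^J$ be the largest power of $4$ that does not exceed $\kappa\log N$. Take $C_j$ and $S_j$ from Lemma \ref{cubes}, and set
$$q=q(C_0),\qquad\Omega=S_0\times\dots\times S_{J-1}\times A^L.$$
By Lemma \ref{cubes} iii) we have $q/\rho(\Omega)\le\exp(O(L))$. We choose $\kappa$ so that
$$q/\rho(\Omega)\le N^{\epsilon}.$$
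In particular $C_0\subset[0,N/2]$. Since $P>8N$, the inclusions of Lemma \ref{cubes} ii) hold in $\Z$.

Choose $\omega=(\ba_0,\dots,\ba_J)$ uniformly in $\Omega$. Write $E_j=E(\ba_j)$ and
$$\Pi=\bigcup_{j=0}^J\{a+u:\ a\text{ is a coordinate of }\ba_j,\ u\in C_j\}.$$
Then $|\Pi|\le\sum_{j<J}K2^j4^{J-j}+L\ll L$.

Let $U_2=U(\omega)$ be given by Lemma \ref{translates} for $\Omega$ and $q$. Then $\Pi+U_2\subset A$, and
\begin{equation}\label{smallU}
\Pr\big(|U_2|<N^{1-2\epsilon}\big)\le2N^{-\epsilon}.
\end{equation}
For $3\le i\le h$, let $U_i$ be the intersection of $V$ with a class modulo $q$ that contains the most elements of $V$. Then $H+U_i\subset A$ and $|U_i|\ge N^{1-2\epsilon}$. All the sums $y_2+\dots+y_h$ with $y_i\in U_i$ have absolute value at most $N/2$, and they lie in one fixed class $\sigma$ modulo $q$.

\smallskip
\emph{The summands $2,\dots,h$.} Put $M=\lceil P^{1/h}\rceil$ and
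$$M_1=LM,\qquad M_2=\lceil M/L\rceil,\qquad M_3=\dots=M_h=M,\qquad w_i=M_1\cdots M_{i-1}.$$
Every integer in $[0,P)$ has a unique expansion $d_1+d_2w_2+\dots+d_hw_h$ with $0\le d_i<M_i$.

Choose $\theta,\beta_1,\dots,\beta_h\in G$ and $\tau\in[0,q)$ uniformly, independently of each other and of $\omega$. For $2\le i\le h$ and $0\le d<M_i$, let
$$U_{i,d}=\{y\in U_i:\ \theta y+\beta_i\in dw_i+[0,M_1)\pmod P\}.$$
Whenever $U_{i,d}$ is nonempty, choose $y_{i,d}$ uniformly in it, making these choices independently. Define
$$B_2=\bigcup_d(\Pi+y_{2,d}),\qquad B_i=\bigcup_d(H+y_{i,d})\quad(3\le i\le h).$$
These are subsets of $A$ of size $O(M)$.

\smallskip
\emph{The first summand.} Let $\Lambda$ be given by \eqref{tile} for $C_0$, so that $\Lambda$ has density $1/L$. Put
$$X_0=\{x\in W:\ x-\tau\in\Lambda,\ \ \theta x+\beta_1\in(-(h-1)M_1,M_1)\pmod P\}.$$
For $j<J$ write $C_j=C_{j+1}+Q_j$, where $Q_j$ is the four-element cube formed with the last two generators of $C_j$. Define
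$$X_{j+1}=\big((X_j\cap E_j)+Q_j\big)\cap W.$$
For each $j\le J$ and each $x\in X_j\setminus E_j$, the definition of $E_j$ gives $s\in A$ and a coordinate $a$ of $\ba_j$ with $x\in s+(h-2)H+a$. We put one such $s$ in $B_1$. Thus
\begin{equation}\label{served}
(X_j\setminus E_j)+C_j\subset B_1+(h-2)H+\Pi\qquad(0\le j\le J).
\end{equation}
Finally, let $B=B_1\cup\dots\cup B_h$.

Given $\omega$, each integer lies in $X_0$ with probability at most $hM_1/(LP)=hM/P$. Since $X_j\subset X_0+Q_0+\dots+Q_{j-1}$, each integer lies in $X_j$ with probability at most $4^jhM/P$. Lemma \ref{cubes} i) and the bound $|W|\le P$ now give
$$\E|B_1|\le\E|X_0|+4\sum_{j<J}\E|X_j\cap E_j|\le hM+4\sum_{j\ge0}4^j8^{-j}hM=9hM.$$
This proves the first half of \eqref{goal}.

We also have
\begin{equation}\label{covered}
\big((X_0+C_0)\cap W\big)\setminus E_J\subset B_1+(h-2)H+\Pi.
\end{equation}
To see this, write an element of the left side as $m=x_0+u_0+\dots+u_{J-1}$, with $x_0\in X_0$ and $u_j\in Q_j$. Put $x_j=x_0+u_0+\dots+u_{j-1}$. These numbers lie between $x_0$ and $m$, hence in $W$, and $x_J=m\notin E_J$. If $j$ is the least index with $x_j\notin E_j$, then $x_j\in X_j\setminus E_j$ and $m-x_j\in C_j$. So \eqref{served} applies.

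\smallskip
\emph{The probability of failure.} Fix $n\in[2N,3N]$. Choose $u\in C_0$, as a function of $\tau$, with $n-u-\sigma-\tau\in\Lambda$. Let $d_1,\dots,d_h$ be the digits of the residue in $[0,P)$ of
$$\theta(n-u)+\beta_1+\dots+\beta_h.$$
Suppose that $y_i=y_{i,d_i}$ exists for every $i\ge2$, and put $m=n-y_2-\dots-y_h$ and $x=m-u$. Then $x$ and $m$ lie in $W$, and $x-\tau\in\Lambda$. Moreover,
$$\theta x+\beta_1\equiv d_1-\sum_{i=2}^h(\theta y_i+\beta_i-d_iw_i)\pmod P,$$
and each term of the sum is congruent to an element of $[0,M_1)$. Hence $x\in X_0$. If $m\notin E_J$, then \eqref{covered} gives
$$n\in B_1+(\Pi+y_2)+(H+y_3)+\dots+(H+y_h)\subset hB.$$

Call a tuple $(y_2,\dots,y_h)\in U_2\times\dots\times U_h$ \emph{failing} if $n-y_2-\dots-y_h\in E_J$, and let $\phi(\omega)$ be the proportion of failing tuples. For a failing tuple, the integer $n-y_3-\dots-y_h\in W$ belongs to $E(\ba_J+y_2)$. By Lemma \ref{translates} i), the tuple $\ba_J+y_2$ is uniform in $A^L$ when $\omega$ is uniform in $\Omega$ and $y_2$ is uniform in $U_2$. The sets $U_3,\dots,U_h$ do not depend on $\omega$, so \eqref{miss} yields
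\begin{equation}\label{phi}
\E\phi(\omega)\le e^{-\gamma L}\le N^{-\gamma\kappa/4}.
\end{equation}

Because $\beta_1$ is uniform, the vector $(d_1,\dots,d_h)$ is independent of the collection formed by $\omega,\theta,\beta_2,\dots,\beta_h$ and all the $y_{i,d}$. We condition on this vector, and on a value of $\omega$ with $|U_2|\ge N^{1-2\epsilon}$. The size of $U_{i,d_i}$ then has mean
$$\mu_i=|U_i|M_1/P\gg N^{1/h-2\epsilon}=N^{2\epsilon}.$$
The variables $\theta y+\beta_i$, for $y\in U_i$, are pairwise independent. By Chebyshev's inequality, $|U_{i,d_i}|<\mu_i/2$ with probability at most $4/\mu_i$.

Let $Z$ be the number of failing tuples in $U_{2,d_2}\times\dots\times U_{h,d_h}$. The independence of $\beta_2,\dots,\beta_h$ gives $\E Z=\phi(\omega)\mu_2\cdots\mu_h$. If $|U_{i,d_i}|\ge\mu_i/2$ for all $i\ge2$, then the tuple $(y_{2,d_2},\dots,y_{h,d_h})$ exists, and it is failing with conditional probability at most $2^{h-1}Z/(\mu_2\cdots\mu_h)$. Combining this with \eqref{smallU} and \eqref{phi}, we obtain
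$$\Pr(n\notin hB)\le2N^{-\epsilon}+O(N^{-2\epsilon})+2^{h-1}N^{-\gamma\kappa/4}.$$
This proves the second half of \eqref{goal}, and with it the proposition.
\end{proof}

\section{Bases with fewer representations}
Neither the order $n^{h-1}$ in Theorem \ref{main} nor the strict inequality in Corollary \ref{half} can be relaxed, even for sets that are known to be bases.

\begin{thm}\label{sharp}
Let $h\ge2$ and let $\psi(n)$ be a positive function that tends to $0$. There is a set $A$ of lower density $1/2$, with $r_{A,h}(n)\ge\psi(n)n^{h-1}$ for all large $n$, which contains no thin basis of order $h$.
\end{thm}
\begin{proof}
Take large integers $N_k$ with $N_{k+1}\ge4kN_k$. Let $A$ consist of all the nonnegative integers except the odd numbers in the intervals $(N_k,kN_k]$. Its lower density is $1/2$.

If $N_k\le x<N_{k+1}$, then $A$ has at least $x/(10k)$ odd elements up to $x$. For $x\le2kN_k$ these can be found in $(N_k/2,N_k]$, and for larger $x$ in $(x/2,x]$. Now let $2N_k\le n<2N_{k+1}$. There are $\gg n/k$ elements $a\le n/2$ of $A$ with the parity of $n$. For each of them, $n-a$ is a sum of $h-1$ even numbers in $\gg n^{h-2}$ ways. So $r_{A,h}(n)\ge c_hn^{h-1}/k$, where $c_h>0$ depends only on $h$. We choose $N_k$ so large that $\psi(n)\le c_h/k$ for all $n\ge N_k$.

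Let $B\subset A$ be a basis of order $h$. Every representation of an odd $n\le kN_k$ has an odd summand, and this summand is at most $N_k$. Hence
$$B(N_k)\,B(kN_k)^{h-1}\ge kN_k/3$$
for all large $k$. If $B$ were thin, the left side would be $O(k^{1-1/h}N_k)$, which is impossible as $k\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CEK} J. N. Cooper, R. B. Ellis and A. B. Kahng, \emph{Asymmetric binary covering codes}, J. Combin. Theory Ser. A 100 (2002), 232--249.
\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010), 1367--1396.
\bibitem{EN1} P. Erd\H os and M. B. Nathanson, \emph{Systems of distinct representatives and minimal bases in additive number theory}, Number Theory, Carbondale 1979, Lecture Notes in Math. 751, Springer, 1979, 89--107.
\bibitem{EN2} P. Erd\H os and M. B. Nathanson, \emph{Lagrange's theorem and thin subsequences of squares}, Contributions to Probability, Academic Press, 1981, 3--9.
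\bibitem{KSV} M. Krivelevich, B. Sudakov and V. H. Vu, \emph{Covering codes with improved density}, IEEE Trans. Inform. Theory 49 (2003), 1812--1815.
\bibitem{LL} D. Larsen and M. Larsen, \emph{Robust additive bases without minimal subbases}, arXiv:2601.18507 (2026).
\bibitem{Ra} D. Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sbornik N.S. 2 (1937), 595--597.
\bibitem{Sp} J. Spencer, \emph{Four squares with few squares}, Number Theory (New York, 1991--1995), Springer, 1996, 295--297.
\bibitem{St} A. St\"ohr, \emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. 42 (1937), 739--743.
\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. 20 (1969), 89--104.
\bibitem{Vu} V. H. Vu, \emph{On a refinement of Waring's problem}, Duke Math. J. 105 (2000), 107--134.
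\bibitem{Wi} E. Wirsing, \emph{Thin subbases}, Analysis 6 (1986), 285--308.
\bibitem{Wo} T. D. Wooley, \emph{On Vu's thin basis theorem in Waring's problem}, Duke Math. J. 120 (2003), 1--34.
\end{thebibliography}
\end{document}
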